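\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\begin{center}
{\large\bf Undecidability of quantum isomorphism\\ for graphs with simple spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the quantum automorphism groups of graphs with distinct adjacency eigenvalues are exactly the duals of solution groups of linear systems over $\Z_2$. Quantum isomorphism of such graphs is undecidable, even when they are connected and pseudo compact. We also construct compact graphs (in the sense of Tinhofer) which are quantum isomorphic but not isomorphic. It follows that neither compactness nor the set of quantum fractional automorphisms is invariant under quantum isomorphism, which answers two questions of Baptista, Coutinho, Godsil and Schmidt (\cite{BCGS}).
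\end{abstract}

\section{Introduction}

Quantum automorphism groups of finite graphs (\cite{Ban}) grew out of Wang's work on quantum permutation groups (\cite{Wang}), and the matching notion of quantum isomorphism came later from the theory of nonlocal games (\cite{AMR}, \cite{LMR}). Quantum isomorphism of general graphs is undecidable. This is proved in \cite{AMR} by encoding linear systems over $\Z_2$ in graphs and applying a theorem of Slofstra (\cite{Slo1}). Related encodings realize the duals of solution groups as quantum automorphism groups (\cite{RS}, \cite{DRS}), and there is now an Adian--Rabin theorem for these quantum groups (\cite{DS}). One would like to know how much of this survives in the classes of graphs for which ordinary isomorphism is easy.

Two well-known classes of this kind are defined by linear algebra. A graph has \emph{simple spectrum} if the eigenvalues of its adjacency matrix are distinct, as they are for almost all graphs (\cite{TV}). An automorphism of such a graph can only change the signs of the eigenvectors, and isomorphism can be tested in polynomial time, by a theorem of Leighton and Miller which was extended to bounded multiplicities in \cite{BGM}. A graph is \emph{compact} if every doubly stochastic matrix commuting with its adjacency matrix is a convex combination of automorphisms. Here too there is a polynomial time test, due to Tinhofer (\cite{Tin1}, \cite{Tin2}).

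Less is known on the quantum side. By \cite[Lemma 4.14]{BCE}, a graph with simple spectrum has no quantum symmetry if no two of its eigenvectors have disjoint supports. Maehara (\cite{Mae}) studies which homomorphism counts distinguish non-isomorphic graphs with simple spectrum. By \cite{MR}, the planar case of that problem asks whether quantum isomorphic graphs with simple spectrum must be isomorphic, and we claim no priority for the bare fact that they need not be. Compact graphs, and the larger class of pseudo compact graphs, are studied from the quantum point of view in \cite{BCGS}. Its authors ask whether quantum compactness, which they prove equivalent to compactness, is invariant under quantum isomorphism. They also ask whether a quantum isomorphism carries the quantum fractional automorphisms of one graph to those of the other, and whether quantum isomorphism of compact graphs is decidable.

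In this article we settle the decision problem for graphs with simple spectrum. We show that their quantum isomorphism algebras are precisely the algebras of linear systems over $\Z_2$. Consequently the theorem of Leighton and Miller has no quantum counterpart: quantum isomorphism is undecidable already for connected pseudo compact graphs with simple spectrum. The main step is a way of enlarging the graph of a linear system which removes every repeated eigenvalue and encodes the same system. Applied to the magic square, the construction gives compact graphs, and these answer the first two questions of \cite{BCGS} in the negative. The third question, for compact rather than pseudo compact graphs, is not decided here.

\section{Notations and Preliminaries}

\subsection{Quantum isomorphisms of graphs}

Graphs are finite and undirected, with no loops, multiple edges, weights or colours. The adjacency matrix of $X$ is denoted by $A_X$. A \emph{magic unitary} is a square matrix of projections in a unital $C^*$-algebra whose rows and columns all sum to $1$. Such a matrix is unitary.

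For graphs $X$ and $Y$ with equally many vertices, let $\cA(X,Y)$ be the universal unital $C^*$-algebra generated by the entries of a magic unitary $u=(u_{vw})_{v\in X,\,w\in Y}$ satisfying $A_Xu=uA_Y$. The graphs are \emph{quantum isomorphic} if $\cA(X,Y)\neq0$ (see \cite{LMR}). They are isomorphic if and only if $\cA(X,Y)$ has a character. The algebra $\cA(X,X)$, with the coproduct $\Delta(u_{vw})=\sum_t u_{vt}\otimes u_{tw}$, is the compact quantum group $\Qut(X)$ of \cite{Ban}. The \emph{dual} of a discrete group $\Gamma$ is the compact quantum group $C^*(\Gamma)$ with $\Delta(g)=g\otimes g$ for $g\in\Gamma$.

\subsection{Linear systems}

We write linear systems over $\Z_2$ multiplicatively. A system $L$ has variables $x_1,\dots,x_m$ and finitely many equations
\[
\prod_{i\in K_e}x_i=\beta_e,\qquad K_e\subset\{1,\dots,m\},\quad \beta_e=\pm1 .
\]
A \emph{solution} in a unital $C^*$-algebra is a family of self-adjoint unitaries which satisfy the equations, any two variables of the same equation being required to commute. The universal $C^*$-algebra generated by a solution is denoted by $\cA(L)$. The system is \emph{homogeneous} if $\beta=\one$, that is, if every $\beta_e$ is $1$. In this case the same relations present a group $\Gamma(L)$, which we call a \emph{solution group}, and $\cA(L)=C^*(\Gamma(L))$.

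We need the following theorems of Slofstra. They are stated in \cite{Slo1} and \cite{Slo2} for perfect strategies of games, which correspond to solutions by \cite{CLS} and \cite{CM} respectively.

\begin{prop}\label{slofstra}
No algorithm decides whether a given linear system has a solution in a nonzero $C^*$-algebra. No algorithm decides whether it has a solution in a nonzero finite dimensional $C^*$-algebra.
\end{prop}

Call $L$ a \emph{triple system} if $|K_e|=3$ for all $e$. Every system can be converted effectively into a triple system with the same algebra, as follows. If $|K_e|>3$, add a variable $x_{ij}$ and the equation $x_ix_jx_{ij}=1$ for each pair $\{i,j\}\subset K_e$, shorten $e$ by substituting $x_{ij}$ for one product $x_ix_j$, and repeat. Next add four variables, together with the four equations saying that any three of them have product $1$. These variables are forced to equal $1$, so they can be used to lengthen the equations with $|K_e|<3$. A homogeneous system stays homogeneous and keeps its solution group.

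\subsection{Compact graphs}

Let $S(X)$ be the polytope of doubly stochastic matrices commuting with $A_X$, and let $P(X)$ be the convex hull of the permutation matrices of $\Aut(X)$. The graph $X$ is \emph{compact} if $S(X)=P(X)$. Following \cite{BCGS}, it is \emph{pseudo compact} if $S(X)$ lies in the linear span of $P(X)$. The set of \emph{quantum fractional automorphisms} is
\[
QP(X)=\{(\phi(u_{vw})):\ \phi\text{ is a state on }\cA(X,X)\},
\]
and $P(X)\subset QP(X)\subset S(X)$. The graph is \emph{quantum compact} if $QP(X)=S(X)$. By the main theorem of \cite{BCGS}, this holds if and only if $X$ is compact.

If $D$ is doubly stochastic and $f,f'$ are real vectors with $Df=f'$ and $\|f\|=\|f'\|$, then $\sum_{v,w}D_{vw}(f'(v)-f(w))^2=0$. Applying this to degree vectors, we see that if $X$ and $Y$ have the same degree sequence and $A_XD=DA_Y$, then
\begin{equation}\label{degree}
D_{vw}=0\quad\text{whenever }\deg v\neq\deg w .
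\end{equation}

\section{The quantum isomorphism algebra of a graph with simple spectrum}

Let $X$ and $Y$ have $n$ vertices, and suppose that $A_X$ has distinct eigenvalues $\theta_1,\dots,\theta_n$. If $\cA(X,Y)\neq0$, then $A_X\otimes1$ and $A_Y\otimes 1$ are unitarily equivalent. We may therefore assume that $A_Y$ has the same eigenvalues. Fix real unit eigenvectors $\xi_k$ of $A_X$ and $\eta_k$ of $A_Y$ for the eigenvalue $\theta_k$.

The first lemma is a familiar consequence of having one-dimensional eigenspaces. The argument is used for a Dirac operator in \cite{BG}; for adjacency matrices, compare \cite[Lemma 4.14]{BCE}.

\begin{lem}\label{diagonal}
There are self-adjoint unitaries $g_1,\dots,g_n\in\cA(X,Y)$ such that
\begin{equation}\label{uformula}
u_{vw}=\sum_k\xi_k(v)\eta_k(w)\,g_k .
\end{equation}
If $X=Y$ and $\xi_k=\eta_k$ for all $k$, then $\Delta(g_k)=g_k\otimes g_k$.
\end{lem}

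\begin{proof}
The elements $g_{kl}=\sum_{v,w}\xi_k(v)u_{vw}\eta_l(w)$ are self-adjoint and form a unitary matrix. The relation $A_Xu=uA_Y$ becomes $\theta_kg_{kl}=\theta_lg_{kl}$, so this matrix is diagonal, and we put $g_k=g_{kk}$. The last assertion follows from $\Delta(g_{kk})=\sum_lg_{kl}\otimes g_{lk}$.
\end{proof}

The vectors $\xi(v)=(\xi_k(v))_k$, for $v\in X$, form an orthonormal basis of $\R^n$, and so do the vectors $\eta(w)=(\eta_k(w))_k$. Put $v,v'\in X$ in the same \emph{class} if $|\xi_k(v)|=|\xi_k(v')|$ for all $k$. For a class $C$, let $K_C$ be the common support of the vectors $\xi(v)$ with $v\in C$. Sign vectors $\varepsilon\in\{\pm1\}^{K_C}$ act on these vectors coordinatewise, and we set
\[
R_C=\{\varepsilon\in\{\pm1\}^{K_C}:\ \varepsilon\,\xi(v)\in\eta(Y)\text{ for all }v\in C\}.
\]

\begin{lem}\label{presentation}
The algebra $\cA(X,Y)$ is universal for self-adjoint unitaries $g_1,\dots,g_n$ such that, for each class $C$, the $g_k$ with $k\in K_C$ commute and have joint spectrum contained in $R_C$.
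\end{lem}

\begin{proof}
Let $v\in C$. From (\ref{uformula}) we get $\xi_k(v)g_k=\sum_w\eta_k(w)u_{vw}$. Hence the $g_k$ with $k\in K_C$ lie in the commutative algebra generated by the $v$-th row of $u$. A point $\varepsilon$ of their joint spectrum comes from a character of that algebra, which equals $1$ on exactly one entry $u_{vw}$. Then $\varepsilon_k\xi_k(v)=\eta_k(w)$ for $k\in K_C$. Both $\xi(v)$ and $\eta(w)$ are unit vectors, so $\varepsilon\,\xi(v)=\eta(w)$. Since $v\in C$ was arbitrary, $\varepsilon\in R_C$.

Conversely, suppose that $g_1,\dots,g_n$ satisfy the stated relations, and define $u$ by (\ref{uformula}). This matrix is unitary and satisfies $A_Xu=uA_Y$. For $v\in C$, the entry $u_{vw}$ belongs to the commutative algebra generated by the $g_k$ with $k\in K_C$. Its value at a point $\varepsilon$ of the joint spectrum is $\langle\varepsilon\,\xi(v),\eta(w)\rangle$, which is $1$ for one $w$ and $0$ for the others. So each row consists of projections with sum $1$. Finally, $\sum_vu_{vw}=(u^*u)_{ww}=1$.
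\end{proof}

\begin{prop}\label{necessary}
If $X$ has simple spectrum, then $\cA(X,Y)\cong\cA(L)$ for some linear system $L$, and $\Qut(X)$ is the dual of a solution group.
\end{prop}

\begin{proof}
If $\cA(X,Y)=0$, take the system $x=1$, $x=-1$. Otherwise every $R_C$ is nonempty. For a class $C$, let $C'$ be the set of $w\in Y$ such that $|\eta_k(w)|=|\xi_k(v)|$ for all $k$, where $v\in C$. Each $\varepsilon\in R_C$ maps $\xi(C)$ injectively into $\eta(C')$. The sets $C'$ are disjoint and both graphs have $n$ vertices, so $|C'|=|C|$ for all $C$. Therefore
\[
R_C=\{\varepsilon:\ \varepsilon\,\xi(C)=\eta(C')\}.
\]
This is a coset of the stabilizer of $\xi(C)$ in $\{\pm1\}^{K_C}$, so it is cut out by linear equations in the variables $x_k$, $k\in K_C$. To make all these variables commute, add a new variable $y_C$ and the equation $y_C\prod_{k\in K_C}x_k=1$. Doing this for every class gives a system $L$, and $\cA(X,Y)\cong\cA(L)$ by Lemma \ref{presentation}.

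If $X=Y$ and $\xi_k=\eta_k$, each $R_C$ is a subgroup, so $L$ is homogeneous. Lemma \ref{diagonal} then identifies the coproducts.
\end{proof}

\section{Graphs with simple spectrum attached to a linear system}

To prove the converse of Proposition \ref{necessary}, we need to remove repeated eigenvalues using only unweighted edges.

A \emph{tuft} is a graph $T$ with a root $z$ such that $T-z$ is a disjoint union of paths, and on each path $z$ is joined either to the first vertex only or to the first two vertices only. Let $B$ be a real symmetric $n\times n$ matrix, let $c_1,\dots,c_n>0$, and let $T_1,\dots,T_n$ be tufts with roots $z_1,\dots,z_n$. Put $B_0=B$. Let $B_k$ be obtained from $B_{k-1}\oplus A_{T_k}$ by placing $c_k$ in the positions $(k,z_k)$ and $(z_k,k)$.

\begin{lem}\label{tufts}
Given $B$, $c_1,\dots,c_n$ and a finite set $F\subset\R$, the tufts can be chosen so that
\begin{itemize}
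\item[(i)] the eigenvalues of $B_n$ are simple and lie outside $F$;
\item[(ii)] no eigenvector of $B_n$ vanishes at all of $z_1,\dots,z_n$.
\end{itemize}
The tufts are chosen one after another, and at each step the degree of the root can be made arbitrarily large.
\end{lem}

\begin{proof}
We may assume that $F\supset\spec B$. Suppose that $B_{k-1}$ has been constructed, and put $\Lambda=F\cup\spec B_{k-1}$. We shall find $T_k$ with the following two properties.
\begin{itemize}
\item[(a)] An eigenvector of $B_k$ which vanishes at $z_k$ vanishes on all of $T_k$ and at the coordinate $k$. It is therefore an eigenvector of $B_{k-1}$.
\item[(b)] An eigenvector of $B_k$ with eigenvalue in $\Lambda$ vanishes at $z_k$.
\end{itemize}

Let us first see that this suffices. For $\lambda\in\Lambda$, the $\lambda$-eigenspace of $B_k$ is contained in that of $B_{k-1}$. For $\lambda\notin\Lambda$, evaluation at $z_k$ is injective on the $\lambda$-eigenspace, by (a). By induction, all eigenvalues of $B_k$ outside $F$ are simple. Now suppose that an eigenvector of $B_n$ has its eigenvalue in $F$, or vanishes at all the roots. Applying (a) and (b) for $k=n,n-1,\dots,1$, we find that it vanishes on every tuft and at every coordinate of $B$, which is impossible. This gives (i) and (ii).

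For a prime $p\geq5$, let $A_p$ be the adjacency matrix of the path with vertices $1,\dots,p-1$. Its eigenvalues are $2\cos(j\pi/p)$ for $1\leq j<p$. They are simple and different from $-1$, and distinct primes give disjoint spectra. An eigenvector $f$ with eigenvalue $\lambda$ satisfies
\begin{equation}\label{path}
f(1)\neq0,\qquad f(1)+f(2)=(1+\lambda)f(1)\neq0 .
\end{equation}
Discard the finitely many primes for which $\spec A_p$ meets $\Lambda$. We build $T_k$ from paths belonging to distinct remaining primes.

Every such tuft satisfies (a). Indeed, let $f$ be an eigenvector of $B_k$ with $f(z_k)=0$. Its restrictions to the coordinates of $B_{k-1}$ and to the paths are eigenvectors or zero. The spectra involved are disjoint, so only one restriction is nonzero. By (\ref{path}) and the eigenvalue equation at $z_k$, this is not a restriction to a path. The same equation then gives $f(k)=0$.

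For (b), let $\lambda\in\Lambda$, and suppose that $B_kf=\lambda f$ with $f(z_k)=1$. Write $\delta_j$ for the standard basis vectors. The restriction $f'$ of $f$ to the coordinates of $B_{k-1}$ solves $(\lambda-B_{k-1})f'=c_k\delta_k$. If this equation is solvable, then $\delta_k$ is orthogonal to $\ker(\lambda-B_{k-1})$, so all its solutions have the same $k$-th coordinate. Thus $t_\lambda=\lambda-c_kf(k)$ does not depend on $T_k$ or on $f$. On the path of the prime $p$ we have $f=(\lambda-A_p)^{-1}a_p$, where $a_p$ is $\delta_1$ or $\delta_1+\delta_2$ according to how the path is attached. The eigenvalue equation at $z_k$ reads
\begin{equation}\label{bad}
\sum_p\langle a_p,(\lambda-A_p)^{-1}a_p\rangle=t_\lambda .
\end{equation}
It is therefore enough to make this sum avoid at most one prescribed value for each $\lambda\in\Lambda$.

Denote the summand by $\sigma_p(\lambda)$ if $a_p=\delta_1$, and by $\tau_p(\lambda)$ if $a_p=\delta_1+\delta_2=(1+A_p)\delta_1$. The identity $(1+\lambda)^2-(1+x)^2=(\lambda-x)(2+\lambda+x)$ gives
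\[
\tau_p(\lambda)=(1+\lambda)^2\sigma_p(\lambda)-(2+\lambda).
\]
Since $\sigma_p(-2)<0$, the numbers $\sigma_p(\lambda)$ and $\tau_p(\lambda)$ are never both zero. Pass to an infinite set of primes on which, for every $\lambda\in\Lambda$, the signs of these two numbers (positive, negative or zero) do not depend on $p$. Split this set into two infinite sequences. Let $T(r,s)$ be the tuft in which the first $r$ paths of one sequence are attached by $\delta_1$, and the first $s$ paths of the other by $\delta_1+\delta_2$.

For each $\lambda\in\Lambda$, the sum in (\ref{bad}) is now strictly monotone in $r$ or strictly monotone in $s$. Hence (\ref{bad}) holds for at most $N$ pairs in any $N\times N$ square of pairs $(r,s)$. If $N>|\Lambda|$, some $T(r,s)$ from the square satisfies (b). The square can be taken arbitrarily far out, which proves the assertion about the degree.
\end{proof}

Now fix the sets $K_e$ of a triple system in $m$ variables, and write $L_\beta$ for the system with right hand side $\beta$. We construct a graph $X_\beta$ in three steps. The first is the usual gadget of Cai, F\"urer and Immerman (\cite{CFI}), variants of which are used in \cite{AMR}, \cite{RS} and \cite{DRS}.

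\medskip
\noindent\emph{Step 1.} For each variable $i$ take two vertices $(i,\pm1)$. For each equation $e$ take the four vertices $(e,s)$, where $s\in\{\pm1\}^{K_e}$ and $\prod_is_i=\beta_e$. Join $(e,s)$ to $(i,s_i)$ for $i\in K_e$. To make the graph connected, add one more vertex joined to all the $(i,\pm1)$. These pairs, these quadruples and this singleton will be called \emph{cells}.

Define functions by $\omega_i(i,\varepsilon)=\varepsilon$ and, for $i\in K_e$, by $\omega_{e,i}(e,s)=s_i$, each being zero outside its own cell. Together with the indicator functions of the cells, they form an orthogonal basis of the space of functions on the vertices. Let $W_0$ be the span of the indicators, and let $W_i$ be the span of $\omega_i$ and the $\omega_{e,i}$. The adjacency matrix $A$ preserves $W_0$. It also preserves each $W_i$, because
\[
A\omega_i=\sum_{e:\ i\in K_e}\omega_{e,i},\qquad A\omega_{e,i}=2\omega_i .
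\]

\noindent\emph{Step 2.} Treat $i=1,\dots,m$ in turn. For each basis vector $\omega$ of $W_i$ from Step 1, add two copies $T^+$ and $T^-$ of a tuft, and join the root of $T^\pm$ to the vertices at which $\omega=\pm1$. Each pair of corresponding vertices of $T^+$ and $T^-$ is a new cell. We add its indicator to the basis of $W_0$, and we add to the basis of $W_i$ the function which equals $\pm1$ at its vertex in $T^\pm$.

All the spaces remain invariant, and the matrix of $A$ on $W_j$ is unchanged for $j\neq0,i$. In the normalized basis, the matrix on $W_i$ changes as in Lemma \ref{tufts}, with the constant $1$ for $\omega_i$ and $\sqrt2$ for $\omega_{e,i}$. We choose the tufts so that the spectra of $A$ on $W_1,\dots,W_m$ are simple and pairwise disjoint.

\medskip
\noindent\emph{Step 3.} For each cell $C$ obtained so far, add one tuft and join its root to all vertices of $C$. The new roots will be called \emph{anchors}. Each new vertex is a cell by itself, and its indicator is added to the basis of $W_0$.

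For $i\geq1$ the functions in $W_i$ sum to zero on every cell, so $A$ acts on $W_i$ as before. The matrix on $W_0$ changes as in Lemma \ref{tufts}, with the constants $\sqrt{|C|}$. We choose the tufts so that the spectrum on $W_0$ is simple and disjoint from the other spectra, and so that no eigenvector in $W_0$ vanishes at all the anchors. We also take the degrees of the roots so large that no anchor has the same degree as any other vertex.

\medskip
The resulting graph $X_\beta$ is connected and has simple spectrum. The matrices of $A$ in the above bases do not depend on $\beta$, so we use the same tufts for every $\beta$. The conditions imposed on the tufts are decidable, since they concern matrices with real algebraic entries. The tufts can therefore be found by exhaustive search, and $X_\beta$ is computable from the system.

Let $\beta$ and $\gamma$ be two right hand sides. Matching the bases gives an orthogonal map $\iota$ from functions on $X_\gamma$ to functions on $X_\beta$ which intertwines the adjacency matrices. Let $E_i$ be the orthogonal projection onto $W_i$, and put
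\[
D(\lambda)=\iota\Big(E_0+\sum_{i=1}^m\lambda_iE_i\Big).
\]
This matrix intertwines the adjacency matrices, has row and column sums $1$, and is block diagonal with respect to the cells. Its entries are $1$ on the singletons, and $\frac12(1\pm\lambda_i)$ on the pairs which carry a basis vector of $W_i$. On the quadruples they are
\begin{equation}\label{entry}
D(\lambda)_{(e,s),(e,t)}=\frac14\Big(1+\sum_{i\in K_e}s_it_i\lambda_i\Big).
\end{equation}
We use the same formulas when the $\lambda_i$ belong to a unital $C^*$-algebra.

\begin{lem}\label{rigid}
Every doubly stochastic matrix $D$ with $A_{X_\beta}D=DA_{X_\gamma}$ equals $D(\lambda)$ for some $\lambda\in\R^m$.
\end{lem}

\begin{proof}
Since the spectrum is simple, $\iota^{-1}D$ multiplies each eigenvector $f$ of $A_{X_\gamma}$ by a scalar. In particular it preserves every $W_i$. By (\ref{degree}), $D_{zz}=1$ for each anchor $z$. If $f\in W_0$, evaluation at an anchor where $f$ does not vanish shows that the scalar is $1$. So $D$ maps the indicator of each cell to the indicator of the corresponding cell. As its entries are nonnegative, $D$ is block diagonal.

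For $i\geq1$, the basis vectors of $W_i$ are supported on different cells, so each of them is an eigenvector of $\iota^{-1}D$. The nonzero entries of the matrix of $A_{X_\gamma}$ in this basis form a connected graph, and $\iota^{-1}D$ commutes with this matrix. Hence $\iota^{-1}D$ is a scalar on $W_i$.
\end{proof}

\begin{prop}\label{realize}
We have $\cA(X_\one,X_\beta)\cong\cA(L_\beta)$, and $\Qut(X_\one)$ is the dual of $\Gamma(L_\one)$.
\end{prop}

\begin{proof}
Let $u$ be a magic unitary with $A_{X_\one}u=uA_{X_\beta}$, and consider the self-adjoint unitaries $g_i=2u_{(i,1),(i,1)}-1$. Lemma \ref{rigid} applies to $(\phi(u_{vw}))$ for every state $\phi$. Since states separate points, $u=D(g)$. For an equation $e$, the row of the vertex $(e,(1,1,1))$ contains the four projections
\[
p_t=\frac14\Big(1+\sum_{i\in K_e}t_ig_i\Big),\qquad \prod_it_i=\beta_e .
\]
Their sum is $1$, and $g_i=\sum_tt_ip_t$ for $i\in K_e$. So these three $g_i$ commute and have product $\beta_e$. Thus $g$ is a solution of $L_\beta$.

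Conversely, let $g$ be a solution of $L_\beta$. The entries $\frac12(1\pm g_i)$ of $D(g)$ are projections. In (\ref{entry}), the three elements $s_it_ig_i$ are commuting self-adjoint unitaries with product $1$. If $h$ and $h'$ are two of them, the entry is the projection $\frac14(1+h)(1+h')$. So $D(g)$ is a magic unitary intertwining the adjacency matrices.

These two constructions are mutually inverse. For $\beta=\one$ we have $u=E_0\otimes1+\sum_iE_i\otimes g_i$, and hence $\Delta(g_i)=g_i\otimes g_i$.
\end{proof}

Propositions \ref{necessary} and \ref{realize}, together with the reduction to triple systems, give the following description.

\begin{thm}\label{classification}
A compact quantum group is the quantum automorphism group of a graph with simple spectrum if and only if it is the dual of a solution group. The algebras $\cA(X,Y)$ of pairs of graphs with simple spectrum are, up to isomorphism, exactly the algebras $\cA(L)$ of linear systems.
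\end{thm}

\begin{rem}
The automorphism group of a graph with simple spectrum is an elementary abelian $2$-group. On the other hand, every finitely presented group embeds in a solution group, by the embedding theorem of \cite{Slo1}. It therefore embeds in the discrete dual of $\Qut(X)$ for some connected graph $X$ with simple spectrum.
\end{rem}

\section{Quantum isomorphism is not decidable}

Propositions \ref{slofstra} and \ref{realize} already give undecidability for graphs with simple spectrum. We now arrange that the graphs are also pseudo compact.

The scalar solutions of $L_\one$ form a group $H\subset\{\pm1\}^m$, and each variable defines a character of $H$. Call the triple system $L_\beta$ \emph{separated} if these characters are nontrivial and pairwise distinct.

\begin{lem}\label{pseudo}
If $L_\beta$ is separated, then $X_\one$ and $X_\beta$ are pseudo compact.
\end{lem}

\begin{proof}
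Let $X$ be either graph, and use the matrices $D(\lambda)$ from $X$ to itself, so that $\iota$ is the identity. For $x\in H$, the entries of $D(x)$ are $0$ and $1$, so $D(x)$ is an automorphism. By orthogonality of characters, $E_0$ is the average of $D(x)$ over $H$, and $E_i$ is the average of $x_iD(x)$. Thus the span of the automorphisms contains every $D(\lambda)$, and it contains $S(X)$ by Lemma \ref{rigid}.
\end{proof}

The cycles of equations in the next proof are a simple form of the wagon wheel construction of \cite{Slo1}.

\begin{lem}\label{separate}
From a triple system $L$ one can compute a separated triple system $L'$ such that, in any given unital $C^*$-algebra, $L'$ has a solution if and only if $L$ has one.
\end{lem}

\begin{proof}
For each variable $x_i$ of $L$ take three letters $y_i,r_i,r_i'$. We consider two kinds of relations between letters. The first is $abab=1$, for any two distinct letters $a,b$ which are not both among the $y_i$, and for $\{a,b\}=\{y_i,y_j\}$ whenever $i$ and $j$ occur in a common equation. The second is
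\[
y_iy_jy_k\,r_ir_jr_k\,r_i'r_j'r_k'=\beta_e,\qquad\text{where }K_e=\{i,j,k\}.
\]
Every letter is a variable of $L'$. For each of these relations, say $a_1\cdots a_d=b$ with $b=\pm1$, the system $L'$ has further variables $p_0,\dots,p_{d-1}$ and the equations
\[
p_{l-1}a_lp_l=1\quad(1\leq l<d),\qquad p_{d-1}a_dp_0=b .
\]

In a solution of $L'$ we have $p_l=p_0a_1\cdots a_l$, and the last equation gives $a_1\cdots a_d=b$. So all the relations hold, and $x_i=y_ir_ir_i'$ is a solution of $L$. Conversely, given a solution $x$ of $L$, put $y_i=x_i$, $r_i=r_i'=1$ and $p_l=a_1\cdots a_l$, with $p_0=1$. The letters in any one relation then commute, and we obtain a solution of $L'$.

It remains to check that $L'$ is separated. Choose signs $r_i$ and $r_i'$ freely, and also one sign $p_0$ for each relation. Setting $y_i=r_ir_i'$ and $p_l=p_0a_1\cdots a_l$ gives a scalar solution of the homogeneous version of $L'$. Every variable thereby becomes a nontrivial monomial in the free signs. The letters give distinct monomials, and the variables $p_l$ of a relation are the only ones which involve its sign $p_0$.

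Two of these $p_l$ could give the same monomial only if a nonempty proper block of consecutive letters of the relation had trivial product. This does not happen for $abab$. In a relation of the second kind, such a block would have to contain all or none of the three letters with index $i$, and likewise for $j$ and $k$. The only nonempty block with this property is the whole word.
\end{proof}

\begin{thm}\label{undecidable}
No algorithm decides whether two given connected pseudo compact graphs with simple spectrum are quantum isomorphic. The same holds for the existence of a finite dimensional quantum isomorphism.
\end{thm}

\begin{proof}
Given a linear system $L$, convert it to a triple system, and then to a separated system $L'_\beta$ by Lemma \ref{separate}. Compute the graphs $X_\one$ and $X_\beta$ of the latter system. They are connected, have simple spectrum, and are pseudo compact by Lemma \ref{pseudo}. By Proposition \ref{realize}, $\cA(X_\one,X_\beta)$ has a unital $*$-homomorphism into a given unital $C^*$-algebra if and only if $L$ has a solution there. Both assertions now follow from Proposition \ref{slofstra}.
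\end{proof}

By \cite{MR}, two graphs are quantum isomorphic if and only if every planar graph has equally many homomorphisms into each of them. This gives the following consequence.

\begin{cor}
It is undecidable whether two graphs with simple spectrum are distinguished by homomorphism counts from planar graphs.
\end{cor}

\section{Compactness is not invariant under quantum isomorphism}

We now apply the construction to the magic square (\cite{Mer}). Its nine variables form a $3\times3$ array, with one equation for each row and each column. The following labelling will be convenient. Let $G=\Z_2\times\Z_2$, and index the variables by the pairs $(\chi,\psi)$ of nontrivial characters of $G$. For each of the six automorphisms $\alpha$ of $G$, put
\[
K_\alpha=\{(\psi\circ\alpha,\psi):\ \psi\neq1\}.
\]
The even elements of $\Aut(G)\cong S_3$ give the rows, and the odd ones give the columns.

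The next lemma rests on the integrality of a polytope which is due to Okay, Chung and Ipek (\cite{OCI}). We include a short proof of that fact.

\begin{lem}\label{compact}
For the magic square, $X_\beta$ is compact for every right hand side $\beta$.
\end{lem}

\begin{proof}
By Lemma \ref{rigid}, an element of $S(X_\beta)$ has the form $D(\lambda)$. By (\ref{entry}),
\begin{equation}\label{local}
1+\sum_{i\in K_\alpha}\varepsilon_i\lambda_i\geq0\qquad\text{for all signs with }\prod_{i\in K_\alpha}\varepsilon_i=1 .
\end{equation}
For $g,h\in G$ put
\[
f(g,h)=\frac1{16}\Big(1+\sum_{\chi,\psi\neq1}\lambda_{\chi,\psi}\,\chi(g)\psi(h)\Big).
\]
Each of the $24$ permutations $\pi$ of $G$ is affine, say $\pi(g)=\alpha(g)+t$. Since $\prod_{\psi\neq1}\psi(t)=1$, orthogonality of characters and (\ref{local}) give
\[
\sum_gf(g,\pi(g))=\frac14\Big(1+\sum_{\psi\neq1}\psi(t)\,\lambda_{\psi\circ\alpha,\psi}\Big)\geq0 .
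\]
By Egerv\'ary's duality theorem for the assignment problem (see \cite[Chapter 17]{Sch}), there are real functions $a$ and $b$ on $G$ such that
\[
a(g)+b(h)\leq f(g,h)\ \text{ for all }g,h,\qquad \sum_ga(g)+\sum_hb(h)=\min_\pi\sum_gf(g,\pi(g)).
\]
The minimum is nonnegative, so after decreasing $a$ we may assume that $\sum a+\sum b=0$. Then $p(g,h)=f(g,h)-a(g)-b(h)$ is a probability distribution on $G\times G$, and
\[
\sum_{g,h}p(g,h)\,\chi(g)\psi(h)=\lambda_{\chi,\psi}.
\]
Each sign vector $x=(\chi(g)\psi(h))_{\chi,\psi}$ solves the homogeneous system, so $D(x)$ is an automorphism. We have written $D(\lambda)$ as a convex combination of such matrices.
\end{proof}

Let $\beta$ be $-1$ on the third column and $1$ on the other five equations, and put $X=X_\one$ and $Y=X_\beta$. Multiplying the six equations shows that $L_\beta$ has no scalar solution. It does have a solution in $M_4(\mathbb{C})$, by \cite{Mer}. By Proposition \ref{realize} and Lemma \ref{compact} we obtain the following.

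\begin{prop}\label{pair}
The graphs $X$ and $Y$ are connected and compact, and have simple spectrum. They are quantum isomorphic but not isomorphic.
\end{prop}

\begin{thm}\label{notinvariant}
The disjoint unions $X\sqcup X$ and $X\sqcup Y$ are quantum isomorphic. The first is compact and the second is not. Moreover, $QP(X\sqcup X)$ is a polytope and $QP(X\sqcup Y)$ is not.
\end{thm}

\begin{proof}
Let $w$ be the magic unitary over $M_4(\mathbb{C})$ with $A_Xw=wA_Y$ which comes from the solution just mentioned. Then $1\oplus w$ is a quantum isomorphism between the two unions.

Let $Z$ be either union, and let $D\in S(Z)$. By (\ref{degree}), $D$ commutes with the diagonal matrix of degrees, and hence with the Laplacian of $Z$. The same is true of its transpose. Both therefore preserve the kernel of the Laplacian, which consists of the functions constant on each component. So each of the four blocks of $D$ has constant row sums and constant column sums. The two components have the same size, so there is a number $c$ such that these sums are $c$ for the off-diagonal blocks and $1-c$ for the diagonal blocks.

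If $Z=X\sqcup X$, each block is thus the corresponding multiple of an element of $S(X)=P(X)$, and it follows that $D\in P(Z)$. So $X\sqcup X$ is compact (compare \cite{Tin2}), and $QP(X\sqcup X)=P(X\sqcup X)$ is a polytope.

Now let $Z=X\sqcup Y$, and let $u$ be the magic unitary of $\cA(Z,Z)$. By the second paragraph, applied to every state, all row and column sums of the block $(u_{vv'})_{v\in X,\,v'\in Y}$ are equal to one projection $q$. This block is a magic unitary over $q\cA(Z,Z)q$ which intertwines $A_X$ and $A_Y$. By Proposition \ref{realize} it is $D(g)$, where $g$ is a solution of $L_\beta$ with unit $q$. Index $g$ by rows and columns of the square. The equations give
\[
g_{11}g_{21}\,g_{12}g_{22}=g_{31}g_{32}=g_{33}=-g_{13}g_{23}=-g_{11}g_{12}\,g_{21}g_{22},
\]
so $g_{12}$ and $g_{21}$ anticommute. Hence $h_\theta=\cos\theta\,g_{12}+\sin\theta\,g_{21}$ satisfies $h_\theta^2=q$ for every real $\theta$.

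Each $g_{ij}$ is a difference of two entries of $u$. The set $\Omega$ of all points $(\phi(g_{12}),\phi(g_{21}))$, with $\phi$ a state, is therefore a linear image of $QP(Z)$. It is convex, and it lies in the closed unit disc because $\|h_\theta\|\leq1$ for all $\theta$. The magic unitary
\[
\begin{pmatrix}0&w\\ w^*&0\end{pmatrix}
\]
defines a representation of $\cA(Z,Z)$ on $\mathbb{C}^4$ in which $q=1$. There $h_\theta$ is a self-adjoint unitary which anticommutes with the unitary $h_{\theta+\pi/2}$, so it has the eigenvalue $1$. The corresponding vector state gives a point of the disc whose inner product with $(\cos\theta,\sin\theta)$ is $1$, and this can only be $(\cos\theta,\sin\theta)$. Thus $\Omega$ is the whole disc, and $QP(Z)$ is not a polytope. In particular $P(Z)\neq S(Z)$.
\end{proof}

\begin{cor}
Neither compactness nor quantum compactness is invariant under quantum isomorphism. The sets of quantum fractional automorphisms of two quantum isomorphic graphs need not be affinely isomorphic.
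\end{cor}

\begin{rem}
Passing to the complement of a graph preserves quantum isomorphism and changes none of the sets $P$, $QP$ and $S$. The complements of the two graphs in Theorem \ref{notinvariant} are therefore connected examples with the same properties.
\end{rem}

\end{document}
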